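\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Exactly prescribing scalar curvature]{Exactly prescribing scalar curvature\\ by corrugation and local correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any manifold of dimension at least three, we lower the scalar curvature of a metric by exactly a given smooth function $k\geq0$. The deformation is $C^0$-small, is supported in the support of $k$, preserves the volume measure and obeys an optimal gradient bound. As an application, the metrics with $\Scal=f$ form a $C^0$-dense and weakly homotopy equivalent subspace of those with $\Scal\geq f$, for every smooth function $f$.
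\end{abstract}

\maketitle

\section{Introduction}

A smooth function $f$ on a manifold $M$ defines two partial differential relations on the $2$-jets of Riemannian metrics, the equation $\Scal^g=f$ and the inequality $\Scal^g\geq f$. We write $\cM_f\subset\cM_{\geq f}$ for their sets of smooth solutions. Convex integration \cite{gromov86} typically shows that the solutions of a relation are uniformly dense among those of a larger one, and that the two solution spaces have the same homotopy type. For scalar curvature, the larger relation cannot go beyond the inequality. Indeed, by a theorem of Gromov \cite{gromov14}, reproved by Bamler \cite{bamler}, a smooth metric which is a locally uniform limit of elements of $\cM_{\geq f}$ belongs to $\cM_{\geq f}$. We prove here that there is no other restriction in dimension $n\geq3$.

The first result in this direction is due to Lohkamp \cite{lohkamp99}. Aliouane, Rifford and Theilli\`ere \cite{ART} recovered it by mixed convex integration, in the following form.

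\begin{theorem}[\cite{lohkamp99,ART}]\label{THMold}
Suppose that $n\geq3$, that $k$ is a smooth positive function on $M$ and that $\epsilon>0$. Any smooth metric $g_0$ is uniformly $\epsilon$-close to a smooth metric $g$ with $\Scal^{g_0}-k-\epsilon<\Scal^g<\Scal^{g_0}-k$.
\end{theorem}

Lohkamp also allows $k\geq0$, the metric being changed only in an $\epsilon$-neighborhood of $\{k>0\}$. Recently, Wan \cite{wan} removed the error on the curvature when the target is a constant $\kappa$. He proved that, if $M$ is closed or $\kappa\leq0$, each $g_0\in\cM_{\geq\kappa}$ is a locally uniform limit of elements of $\cM_\kappa$ with locally bounded first derivatives. For $\kappa=0$ this settles a conjecture of Huneau and Luk \cite{HL}. Wan's last step is a global conformal change, so the deformation is not localized. He keeps completeness when $\kappa<0$, and he leaves open the case $\kappa>0$ on noncompact manifolds.

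Our main result has none of these restrictions. In its statement, norms and $\nabla$ are those of $g_0$.

\begin{theorem}\label{THMmain}
Let $(M,g_0)$ be a smooth Riemannian manifold without boundary, of dimension $n\geq3$. Let $k:M\to[0,+\infty)$ be smooth and let $\epsilon:M\to(0,+\infty)$ be continuous. Then there is a smooth metric $g$ on $M$ such that:
\begin{itemize}
\item[(i)] $\Scal^g=\Scal^{g_0}-k$.
\item[(ii)] $|g-g_0|<\epsilon$ and $|\nabla g|<2\sqrt k+\epsilon$ at every point.
\item[(iii)] $g-g_0$ vanishes to infinite order wherever $k$ does. In particular, $g=g_0$ outside $\supp k$.
\item[(iv)] $g$ and $g_0$ have the same volume measure.
\end{itemize}
Suppose moreover that $g_0$ and $k$ depend continuously, for the $C^\infty_{loc}$ topology, on a parameter $t$ in a compact set $P\subset\R^p$. Then $g$ can be chosen to do so as well, with {\rm(i), (ii), (iv)} valid for each $t$, with {\rm(iii)} valid at the points where all the $k_t$ vanish to infinite order, and with $g_t=g_{0,t}$ whenever $k_t\equiv0$.
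\end{theorem}

Theorem \ref{THMold} follows by using $k+\epsilon/2$ in place of $k$. Taking $k=\Scal^{g_0}-\kappa$ gives Wan's approximation theorem, including the case that he left open. We also obtain the following $h$-principle.

\begin{corollary}\label{CORh}
Let $f$ be any smooth function on a manifold $M$ of dimension $n\geq3$.
\begin{itemize}
\item[(a)] The closure of $\cM_f$ among smooth metrics is $\cM_{\geq f}$, for the fine $C^0$ topology, the $C^0_{loc}$ topology and the $C^{0,\alpha}_{loc}$ topologies with $\alpha<1$.
\item[(b)] The inclusion $\cM_f\subset\cM_{\geq f}$ is a weak homotopy equivalence for the $C^\infty_{loc}$ topology.
\item[(c)] If $M$ is closed and $f>0$, the inclusion of $\cM_f$ in the space of all metrics of positive scalar curvature is a weak homotopy equivalence.
\end{itemize}
Assertions {\rm(a)} and {\rm(b)} also hold within the class of complete metrics, and within the class of metrics with a given volume measure.
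\end{corollary}

The hypothesis $k\geq0$ is necessary by Gromov's theorem, and $n\geq3$ by the Gauss--Bonnet formula. Assertion (iii) gives the largest possible set of infinite-order contact, since $k$ must vanish to infinite order wherever $g-g_0$ does. We make no claim that $g=g_0$ at the zeros of $k$ of finite order. Part (a) of the next result shows that the constant $2$ in (ii) cannot be lowered for any $g_0$ and any $k\not\equiv0$. It is a quantitative form of the rigidity under $C^0\cap W^{1,2}$ convergence observed in \cite{wan}. Part (b) shows that this rigidity fails for every smaller Sobolev exponent.

\begin{proposition}\label{PROPsharp}
Let $M$, $g_0$ and $k$ be as in Theorem \ref{THMmain}.
\begin{itemize}
\item[(a)] If smooth metrics $g_\nu$ with $\Scal^{g_\nu}=\Scal^{g_0}-k$ are bounded in $W^{1,2}_{loc}$ and tend to $g_0$ locally uniformly, then $\liminf\int\phi\,|\nabla g_\nu|^2\geq4\int\phi\,k$ for all nonnegative $\phi\in C_c^\infty(M)$.
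\item[(b)] Given $q\in[1,2)$ and $\epsilon_0>0$, the bound on $|\nabla g|$ in Theorem \ref{THMmain} can be replaced by $\|\nabla g\|_{L^q(M)}<\epsilon_0$.
\end{itemize}
\end{proposition}

The proof has two parts. The first is a variant of the mixed corrugation of \cite{ART}. We use circularly polarized waves, whose energy density $\frac14|\nabla g|^2$ (familiar from \cite{isaacson}) does not oscillate, and we place them on disjoint cells. This gives the constant $2$.

The second part removes the remaining error exactly. As in \cite{lohkamp99}, we superpose deformations on many small balls. Corvino \cite{corvino} obtained exact local deformations when the linearized operator has no cokernel. On small balls, however, the metric is almost Euclidean and an approximate cokernel is always present. We follow an idea from the obstruction-free gluing of Czimek and Rodnianski \cite{CR}, in the form given by Mao, Oh and Tao \cite{MOT}: solve modulo the cokernel with a Bogovski\u\i\ operator, and cancel the obstruction with the quadratic terms of a few bumps. In \cite{MOT}, the mass to be created dominates the square of the distance to the Euclidean metric. We cannot assume this, because $k$ may be arbitrarily small and concentrated. We therefore choose bumps in an approximate kernel of the true linearized operator, at the scale given by the variance of $k$.

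Section \ref{SECmixed} sets up the corrugations, and Section \ref{SECalmost} uses them to prescribe scalar curvature approximately. Section \ref{SECball} solves the exact problem on a ball. Section \ref{SECproof} contains the proofs of the results stated above. Curvature formulas and two technical lemmas are treated in the appendices.

\section{Mixed corrugations}\label{SECmixed}

\subsection{Notation and two lemmas}

We fix $n\geq3$ and a compact set $P\subset\R^p$. A \emph{family} is a map from $P$, or from a specified subset of $P$, to smooth functions or tensors, continuous for the $C^\infty_{loc}$ topology. We usually omit the parameter $t$. Inequalities are meant for each $t$, while constants and compact sets containing supports are independent of $t$. Repeated indices are summed.

If $A$ is a symmetric $2$-tensor, trace-free for a metric $g$, we view it as an endomorphism and put $ge^A:=g(e^A\cdot,\cdot)$. This metric has the same volume measure as $g$. The next two lemmas are standard; their proofs are in Appendices \ref{APPcurv} and \ref{APPcover}.

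\begin{lemma}\label{LEMexp}
If $|A|\leq1$, then in a $g$-orthonormal frame
\[
\Scal^{ge^A}=\Scal^g+\nabla_i\nabla_jA_{ij}-\tfrac12\nabla_i\nabla_j(A^2)_{ij}-\tfrac14|\nabla A|^2+\tfrac12\nabla_lA_{ij}\nabla_jA_{il}+E,
\]
where $|E|\leq C(n)\left(|\Ric^g||A|+|A||\nabla A|^2+|A|^2|\nabla^2A|\right)$.
\end{lemma}

\begin{lemma}[Whitney covering]\label{LEMcover}
Let $d:\R^m\to[0,1]$ be $1$-Lipschitz and let $c\in(0,1/2]$. There are countably many points $x_j$, with $d_j:=d(x_j)>0$, and a locally finite smooth partition of unity $(\chi_j)$ on $\{d>0\}$ such that:
\begin{itemize}
\item[(i)] $\supp\chi_j\subset B(x_j,cd_j)$ and $|\partial^\gamma\chi_j|\leq C(m,c,\gamma)\,d_j^{-|\gamma|}$.
\item[(ii)] If $\bar B(x_j,d_j/2)$ meets $\bar B(x_l,d_l/2)$, then $1/3\leq d_j/d_l\leq3$.
\item[(iii)] The indices split into $J=J(m,c)$ classes, in each of which the balls $\bar B(x_j,d_j/2)$ are pairwise disjoint.
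\end{itemize}
\end{lemma}

\subsection{The corrugation process}

Let $g$ be a family of metrics on an open set $U\subset M$, and let $\varphi:U\to\R$ be smooth without critical points. Put
\[
\xi:=\nabla\varphi,\qquad \Xi:=\frac{n}{(n-1)|\xi|^4}\Bigl(\xi\otimes\xi-\frac{|\xi|^2}{n}\,g\Bigr),
\]
so that $\Xi$ is trace-free and $\Xi(\xi,\xi)=1$. Consider families $\Gamma(x,\theta)$ of trace-free symmetric tensors with $\Gamma\xi=0$, and $b(x,\theta)$ of real numbers, for $(x,\theta)\in U\times\R$. We assume that they vanish for $x$ outside a compact subset of $U$ and that all their derivatives are bounded. A dot stands for $\partial_\theta$. Following \cite[Section 2]{ART}, we combine corrugations of orders one and two:
\[
A_N(x):=\frac1N\,\Gamma(x,N\varphi(x))+\frac1{N^2}\,b(x,N\varphi(x))\,\Xi(x),\qquad g_N:=ge^{A_N}.
\]

\begin{proposition}\label{PROPmixed}
As $N\to+\infty$, with $\Gamma$ and $b$ evaluated at $\theta=N\varphi$, we have $g_N-g=O(1/N)$, $\nabla g_N=\xi\otimes\dot\Gamma+O(1/N)$ and
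\[
\Scal^{g_N}=\Scal^g-\tfrac14|\xi|^2|\dot\Gamma|^2-\langle\dot\Gamma,\nabla^2\varphi\rangle+\ddot b+O(1/N).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPmixed}]
We have $A_N=O(1/N)$, $\nabla A_N=\xi\otimes\dot\Gamma+O(1/N)$ and $\nabla^2A_N=O(N)$. This gives the first two assertions, and $E=O(1/N)$ in Lemma \ref{LEMexp}. The leading parts of the three quadratic terms of that lemma are
\[
-\tfrac12\partial_\theta^2(\Gamma^2)(\xi,\xi)=0,\qquad-\tfrac14|\xi|^2|\dot\Gamma|^2,\qquad\tfrac12|\dot\Gamma\xi|^2=0.
\]
Let $\dv_x$ be the divergence with $\theta$ frozen. Since $\dot\Gamma\xi=0$, the first summand of $A_N$ has divergence $N^{-1}\dv_x\Gamma$. Its double divergence is therefore $\langle\dv_x\dot\Gamma,\xi\rangle+O(1/N)$, and differentiating $\dot\Gamma\xi=0$ gives $\langle\dv_x\dot\Gamma,\xi\rangle=-\langle\dot\Gamma,\nabla^2\varphi\rangle$. The second summand has double divergence $\ddot b+O(1/N)$.
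\end{proof}

We need two special cases. The first redistributes the amount $s^2$ of curvature to be removed, and the second removes it.

\begin{lemma}\label{LEMtwo}
Let $s\geq0$ be a family of functions with compact support in $U$.
\begin{itemize}
\item[(i)] Let $\beta:\R\to[0,+\infty)$ be smooth, with $\beta^2-1=\ddot b_0$ for some periodic or compactly supported $b_0$. There are families $g_N$ with $g_N-g=O(1/N)$ in $C^1$ and
\[
\Scal^{g_N}-s^2\beta(N\varphi)^2=\Scal^g-s^2+O(1/N).
\]
\item[(ii)] Suppose that $\ker d\varphi$ contains families $e_2,e_3$ of orthonormal vector fields. There are families $g_N$ with $g_N-g=O(1/N)$,
\[
|\nabla g_N|=2s+O(1/N)\quad\text{and}\quad\Scal^{g_N}=\Scal^g-s^2+O(1/N).
\]
\end{itemize}
In both cases $g_N$ has the volume measure of $g$, and $g_N=g$ where $s=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMtwo}]
For (i), take $\Gamma=0$ and $b=s^2b_0(\theta)$. For (ii), take
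\[
\Gamma=\frac{\sqrt2\,s}{|\xi|}\Bigl(\cos\theta\,(e_2\otimes e_2-e_3\otimes e_3)+\sin\theta\,(e_2\otimes e_3+e_3\otimes e_2)\Bigr)
\]
and $b=-\langle\dot\Gamma,\nabla^2\varphi\rangle$. Then $|\xi||\dot\Gamma|=2s$ and $\ddot b=-b$.
\end{proof}

\section{Almost prescribing scalar curvature with optimal gradient}\label{SECalmost}

Overlapping corrugations would lose the constant $2$. We avoid overlaps by first moving $s^2$ away from the boundaries of the charts.

\begin{proposition}\label{PROPalmost}
Let $g$ be a family of metrics on $M$, let $s\geq0$ be a family of functions, and let $\delta:M\to(0,1)$ be continuous. There is a family of metrics $g'$, with the volume measure of $g$ and equal to $g$ where $s=0$, such that
\[
|g'-g|<\delta,\qquad|\nabla g'|<2s+\delta,\qquad|\Scal^{g'}-\Scal^g+s^2|<\delta,
\]
where the norms and $\nabla$ are those of $g$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPalmost}]
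Choose a continuous function $\delta'>0$, independent of $t$, such that $2\delta'<\delta$ and
\begin{equation}\label{EQdelta}
2\delta'+2(1+\delta')^{3/2}(s+\delta')<2s+\delta.
\end{equation}
Take a locally finite collection of relatively compact coordinate balls $\{|x|<2\}$ whose unit balls $O_1,O_2,\ldots$ cover $M$.

\smallskip\noindent\emph{Step 1: clearing the spheres $\partial O_i$.}
For each $\vartheta>0$ there is a smooth even function $\beta:\R\to[0,1+\vartheta]$ which vanishes near $0$, equals $1$ outside a compact set and satisfies $\int(\beta^2-1)=0$. By evenness, $\beta^2-1$ has a compactly supported second primitive.

Starting from $(g^0,s^0)=(g,s)$, we define $(g^i,s^i)$ inductively. In the $i$-th chart put $\varphi=|x|^2-1$, and let $\chi\geq0$ be a cutoff supported in $\{1/2<|x|<3/2\}$ and equal to $1$ near $\partial O_i$. Let $g^i$ be given by Lemma \ref{LEMtwo} (i), applied to $g^{i-1}$ and $\chi s^{i-1}$. For large $N$ we have $\beta(N\varphi)=1$ wherever $\chi\neq1$. We put $s^i:=s^{i-1}\beta(N\varphi)$ in the chart and $s^i:=s^{i-1}$ elsewhere. If $\vartheta$ is small and then $N$ is large, each of
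\[
|g^i-g^{i-1}|,\quad|\nabla(g^i-g^{i-1})|,\quad s^i-s^{i-1},\quad
\bigl|\Scal^{g^i}-(s^i)^2-\Scal^{g^{i-1}}+(s^{i-1})^2\bigr|
\]
is at most $2^{-i}\delta'$. The sequence is locally eventually constant. Its limit $(\tilde g,\tilde s)$ satisfies
\[
|\tilde g-g|\leq\delta',\quad|\nabla\tilde g|\leq\delta',\quad\tilde s\leq s+\delta',\quad|\Scal^{\tilde g}-\tilde s^2-\Scal^g+s^2|\leq\delta',
\]
and $\tilde s$ vanishes on a fixed neighborhood of $\bigcup_i\partial O_i$. Where $s=0$, we have $\tilde s=0$ and $\tilde g=g$.

\smallskip\noindent\emph{Step 2: corrugating on disjoint cells.}
The open sets $\Omega_i:=O_i\setminus\bigcup_{j<i}\bar O_j$ are disjoint and cover the complement of the spheres. So $\tilde s|_{\Omega_i}$ has compact support in $\Omega_i$. On each $\Omega_i$, apply Lemma \ref{LEMtwo} (ii) to $\tilde g$ and $\tilde s$, with $\varphi=x_1$ and with $e_2,e_3$ obtained from $\partial_2,\partial_3$ by the Gram--Schmidt process. Call $g'$ the resulting family on $M$.

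On $\Omega_i$, the derivatives of $g'-\tilde g$ for the connections of $g$ and $\tilde g$ differ by $O(1/N)$. Moreover $|\cdot|_g\leq(1+\delta')^{3/2}|\cdot|_{\tilde g}$ on covariant $3$-tensors. If the frequency is large enough on each cell, we get $|g'-\tilde g|\leq\delta'$, $|\Scal^{g'}-\Scal^{\tilde g}+\tilde s^2|\leq\delta'$ and
\begin{equation}\label{EQcell}
|\nabla g'|\leq2\delta'+2(1+\delta')^{3/2}\tilde s.
\end{equation}
We conclude with \eqref{EQdelta}.
\end{proof}

\section{Exactly prescribing scalar curvature on a ball}\label{SECball}

Let $B_r\subset\R^n$ be the open ball of radius $r$ about the origin, and let $B=B_1$. We identify metrics with matrices, $I$ being the Euclidean metric. We write $\|\cdot\|_m$ for the H\"older norm $C^{m,1/2}$, taken over $\bar B_2$ for metrics and over $\R^n$ otherwise. This section is devoted to the following result. Note that it assumes no relation between the sizes of $k$ and $g-I$.

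\begin{proposition}\label{PROPball}
There is $C_*=C_*(n,p)$ with the following property. For every sequence $(\kappa_m)$ of positive numbers, there are $\eta>0$ and constants $C_m$ such that, if $g$ is a family of metrics on $\bar B_2$ and $k\geq0$ is a family of functions supported in $\bar B_{1/4}$, with
\[
\|g-I\|_2+\|k\|_{C^0}\leq\eta\quad\text{and}\quad\|g\|_m+\|k\|_m\leq\kappa_m\quad\forall m,
\]
then there is a family of smooth metrics $g'$, equal to $g$ outside $B$, such that $\det g'=\det g$, $\Scal^{g'}=\Scal^g-k$ and
\begin{equation}\label{EQball}
\|g'-g\|_{C^1}\leq C_*\|k\|_{C^0}^{1/2},\qquad\|g'-g\|_m\leq C_m\|k\|_{C^0}^{1/4}\quad\forall m.
\end{equation}
\end{proposition}

\subsection{Solving up to finitely many moments}

Let $\cX^m$ be the space of $C^{m,1/2}$ functions on $\R^n$ supported in $\bar B$. Let $\cY^m$ be the space of trace-free symmetric matrices with entries in $\cX^m$. The map
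\[
\cF_g(H):=\Scal^{g^{1/2}e^Hg^{1/2}}-\Scal^g\in\cX^0
\]
is a smooth function of $(g,H)\in C^{2,1/2}(\bar B_2)\times\cY^2$ near $(I,0)$, and $\cF_g(0)=0$. Let $L_g$ and $Q_g$ be its linear and quadratic parts at $H=0$, and put $\cN_g:=\cF_g-L_g$. By Taylor's formula, uniformly near $(I,0)$ and for $j=0,1$,
\begin{equation}\label{EQtaylor}
\|D^j\cN_g(H)\|\leq C\|H\|_2^{2-j},\qquad\|D^j(\cN_g-Q_g)(H)\|\leq C\|H\|_2^{3-j}.
\end{equation}
Lemma \ref{LEMexp} gives $L_IH=\partial_i\partial_jH_{ij}$. Since $H$ is trace-free, the range of $L_I$ is annihilated by the moment map
\[
\Pi u:=\int uV\,dx,\qquad\text{where}\quad V(x):=(1,x,|x|^2)\in\R^{n+2}.
\]
The next lemma, proved in Appendix \ref{APPbog}, says that there is no other linear obstruction.

\begin{lemma}\label{LEMbog}
There are $\omega\in C_c^\infty(B,\R^{n+2})$ and a matrix-valued pseudodifferential operator $\cS$ of class $S^{-2}_{1,0}$, with kernel compactly supported in $B_2\times B_2$, such that $\cS(\cX^m)\subset\cY^{m+2}$ for all $m\geq0$ and
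\[
L_I\cS u=u-\omega\cdot\Pi u\qquad\forall u\in\cX^0.
\]
\end{lemma}

Such operators of order $d$ map $C^{m+d,1/2}$ boundedly to $C^{m,1/2}$ \cite[Chapter VI]{stein}. The adjoint $\cS^*$ has order $-2$, and the commutator $[\partial^\gamma,\cS]$ has order $|\gamma|-3$. The operator $K_g:=(L_g-L_I)\cS$ has norm $O(\|g-I\|_2)$ on $\cX^0$, and
\begin{equation}\label{EQLS}
L_g\cS u=(1+K_g)u-\omega\cdot\Pi u.
\end{equation}
For $g$ near $I$, we put $\Pi_g:=\Pi(1+K_g)^{-1}$.

\begin{lemma}\label{LEMfix}
There is $\eta_0=\eta_0(n)>0$ such that, if $W\in\cY^2$, $k\in\cX^0$ and $\|g-I\|_2,\|W\|_2,\|k\|_0\leq\eta_0$, the equation
\begin{equation}\label{EQfix}
(1+K_g)u=-k-L_gW-\cN_g(W+\cS u)
\end{equation}
has a solution $u=u_g(W,k)\in\cX^0$, depending smoothly on $(g,W,k)$, such that:
\begin{itemize}
\item[(i)] $\cF_g(W+\cS u)=-k-\omega\cdot\Pi u$.
\item[(ii)] $\|u\|_0\leq C(n)\left(\|k\|_0+\|L_gW\|_0+\|W\|_2^2\right)$.
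\item[(iii)] $\|u\|_m\leq C_m(\|W\|_{m+2}+\|k\|_m)$, where $C_m$ depends only on $n$, $m$ and upper bounds for $\|g\|_{m+2}$, $\|W\|_{m+2}$ and $\|k\|_m$.
\end{itemize}
Moreover, the norm of $(1+K_g)^{-1}$ on $\cX^m$ is bounded in terms of $n$, $m$ and $\|g\|_{m+2}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMfix}]
Equation \eqref{EQfix} says that $u$ is a fixed point of
\[
\mathcal T(u):=-k-L_IW-(\cF_g-L_I)(W+\cS u).
\]
The derivative of $\cF_g-L_I$ at $H$ is $O(\|g-I\|_2+\|H\|_2)$. So, for small $\eta_0$, the map $\mathcal T$ is a $\frac12$-contraction of a ball of radius $C(n)\eta_0$ in $\cX^0$. Its fixed point depends smoothly on the data by the implicit function theorem. Assertion (i) follows from \eqref{EQLS}. Assertion (ii) follows from \eqref{EQfix} and \eqref{EQtaylor}, after absorbing the term $\|u\|_0^2$.

For (iii), let $u_0=0$, $u_{i+1}=\mathcal T(u_i)$, $H_i=W+\cS u_i$ and $\varepsilon_m=\|W\|_{m+2}+\|k\|_m$. We show by induction on $m$ that $\sup_i\|u_i\|_m\leq C_m\varepsilon_m$. The case $m=0$ follows from the contraction property. Let $|\gamma|=m\geq1$. By induction, $\|H_i\|_{m+1}\leq C_m\varepsilon_m$. We can write
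\[
(\cF_g-L_I)(H)=\mathsf a(g,H)\cdot\partial^2H+\mathsf e(g,\partial g,\partial^2g,H,\partial H),
\]
where $\mathsf a$ and $\mathsf e$ are smooth, $\mathsf a(I,0)=0$, and $\mathsf e$ vanishes when $(H,\partial H)=0$. When we apply $\partial^\gamma$, the only term with $m+2$ derivatives of $H$ is $\mathsf a\cdot\partial^2\partial^\gamma H$. Therefore
\[
\|\partial^\gamma u_{i+1}\|_0\leq C(n)\eta_0\|\partial^\gamma H_i\|_2+C_m\varepsilon_m.
\]
Writing $\partial^\gamma\cS=\cS\partial^\gamma+[\partial^\gamma,\cS]$, we also get
\[
\|\partial^\gamma H_i\|_2\leq C(n)\|\partial^\gamma u_i\|_0+C_m\left(\|u_i\|_{m-1}+\|W\|_{m+2}\right).
\]
Hence $\|\partial^\gamma u_{i+1}\|_0\leq\frac12\|\partial^\gamma u_i\|_0+C_m\varepsilon_m$ if $\eta_0$ is small, independently of $m$. This closes the induction, and the bound passes to the uniform limit $u$. The last assertion follows from (iii), because $(1+K_g)^{-1}v$ is the limit in $\cX^0$ of $-\lambda^{-1}u_g(0,\lambda v)$ as $\lambda\to0$.
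\end{proof}

It remains to choose $W$ so that $\Pi u=0$. For this we need to know $\Pi_g$ at all scales.

\begin{lemma}\label{LEMmoment}
After decreasing $\eta_0$, the following holds. If $\|g-I\|_2\leq\eta_0$, $x_0\in B$ and $0<\rho\leq1$, there is $T\in GL_{n+2}(\R)$ with $|T|\leq C(n)\rho^{-2}$ such that, for all $v\in\cX^0$,
\[
\Bigl|T\Pi_gv-\int v(x)\,V\Bigl(\frac{x-x_0}\rho\Bigr)dx\Bigr|\leq C(n)\|g-I\|_2\int|v(x)|\,\frac{|x-x_0|^2}{\rho^2}\,dx.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMmoment}]
Put $\varepsilon=\|g-I\|_2$, and fix $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $\bar B$. The coefficients of the formal adjoint $(L_g-L_I)^*$ involve at most two derivatives of $g$. So $K_g^*\phi:=\cS^*(L_g-L_I)^*(\zeta\phi)$ defines an operator of norm $O(\varepsilon)$ on $C^{2,1/2}(\R^n)$. The function $V^g:=(1+K_g^*)^{-1}(\zeta V)$ satisfies $\|V^g-\zeta V\|_2=O(\varepsilon)$ and $\Pi_gv=\int vV^g$ for $v\in\cX^0$.

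Let $T_0$ be the matrix with $T_0V(x)=V(x-x_0)$. Expand $T_0(V^g-V)$ to first order at $x_0$. The affine part is a linear function of $V(x-x_0)$, so there is a matrix $E=O(\varepsilon)$ such that
\[
T_0V^g(x)=(1+E)V(x-x_0)+O(\varepsilon|x-x_0|^2)\qquad\forall x\in\bar B.
\]
Take $T=\operatorname{diag}(1,\rho^{-1},\ldots,\rho^{-1},\rho^{-2})\,(1+E)^{-1}T_0$.
\end{proof}

\subsection{Bumps in the approximate kernel}

Let $y_0=0$, and let $y_1,\ldots,y_{n+1}$ be the vertices of a regular simplex inscribed in $\partial B_{1/2}$. The vectors $V(y_\alpha)$ form a basis of $\R^{n+2}$, and
\begin{equation}\label{EQsimplex}
\frac12V(y_0)+\frac1{2(n+1)}\sum_{\alpha=1}^{n+1}V(y_\alpha)=\Bigl(1,0,\frac18\Bigr).
\end{equation}

\begin{lemma}\label{LEMbumps}
Let $\sigma>0$. Let $g$ be a family of metrics on $\bar B_2$, parametrized by a subset $P'$ of $P$, with $\|g-I\|_2\leq\eta_0$. Let $\tau:P'\to(0,+\infty)$ be continuous. There are families $Z_0,\ldots,Z_{n+1}$ of smooth elements of $\cY^2$ such that:
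\begin{itemize}
\item[(i)] $\|L_gZ_\alpha\|_0\leq\tau$.
\item[(ii)] $\|Z_\alpha\|_2\leq C$ and $\|Z_\alpha\|_m\leq C_m$ for all $m$.
\item[(iii)] For all $a\in\R^{n+2}$, the tensor $Z(a):=\sum_\alpha a_\alpha Z_\alpha$ satisfies
\[
\Bigl|\int Q_g(Z(a))\,V\,dx+\sum_\alpha a_\alpha^2V(y_\alpha)\Bigr|\leq\left(\sigma+C\|g-I\|_2\right)|a|^2.
\]
\end{itemize}
Here $C=C(n,p,\sigma)$, and $C_m$ depends in addition only on $m$ and a bound for $\|g\|_m$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMbumps}]
Every open set supports a nonzero trace-free and divergence-free symmetric tensor. Indeed, consider the vectors of operators
\[
D=(\partial_2,-\partial_1,0,\ldots,0),\qquad D'=(\partial_1\partial_3,\partial_2\partial_3,-\partial_1^2-\partial_2^2,0,\ldots,0).
\]
They satisfy $\partial_iD_i=\partial_iD_i'=D_iD_i'=0$, so we can take $w_{ij}=(D_iD_j'+D_jD_i')\phi$ for any nonzero test function $\phi$. For such a tensor, $\partial_i\partial_j(w^2)_{ij}=\partial_lw_{ij}\partial_jw_{il}$, and Lemma \ref{LEMexp} gives
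\begin{equation}\label{EQTT}
L_Iw=0,\qquad Q_I(w)=-\tfrac14|\partial w|^2.
\end{equation}
Let $J=J(p,1/2)$ be given by Lemma \ref{LEMcover}. Fix such tensors $w^{\alpha,i}$, for $0\leq\alpha\leq n+1$ and $1\leq i\leq J(n+3)$, with pairwise disjoint supports, with $\frac14\int|\partial w^{\alpha,i}|^2=1$, and with $\supp w^{\alpha,i}\subset B\cap\{|V-V(y_\alpha)|<\sigma\}$. For $c\in\R^{J(n+3)}$, put
\[
w^\alpha(c):=\sum_ic_iw^{\alpha,i},\qquad Z^\alpha(c):=w^\alpha(c)-\cS(1+K_g)^{-1}L_gw^\alpha(c).
\]
By Lemma \ref{LEMfix} and interpolation, $Z^\alpha(c)$ depends continuously on $(t,c)$ in $C^\infty$, and it satisfies (ii) when $|c|=1$. By \eqref{EQTT}, we then have $\|Z^\alpha(c)-w^\alpha(c)\|_2\leq C\|g-I\|_2$. Since the supports are disjoint, \eqref{EQTT} also shows that (iii) holds for $Z_\alpha=Z^\alpha(c^\alpha)$, whatever the unit vectors $c^\alpha$.

Fix $\alpha$. By \eqref{EQLS}, the linear map $\ell_t:c\mapsto L_gZ^\alpha(c)=\omega\cdot\Pi_gL_gw^\alpha(c)$ has rank at most $n+2$. It remains to find a continuous unit vector $c(t)$ with $\|\ell_tc(t)\|_0\leq\tau(t)$. For each $t'\in P'$, choose $r(t')\in(0,1]$ such that $\|\ell_t-\ell_{t'}\|\leq\tau(t)/J$ for $t\in P'\cap B(t',r(t'))$. Apply Lemma \ref{LEMcover} in $\R^p$, with constant $1/2$, to
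\[
d(t):=\sup_{t'\in P'}\left(r(t')-|t-t'|\right)_+.
\]
This function is positive on $P'$, and each $\supp\chi_j$ lies in some ball $B(t_j',r(t_j'))$. Split $\R^{J(n+3)}$ into $J$ orthogonal blocks of dimension $n+3$, one for each class. In the block of the class of $j$, choose a unit vector $v_j\in\ker\ell_{t_j'}$. Put $c(t):=\sum_j\chi_j(t)^{1/2}v_j$. At most one term of each class is nonzero at $t$. Hence $|c(t)|=1$ and $\|\ell_tc(t)\|_0\leq\tau(t)$.
\end{proof}

\subsection{Cancelling the moments}

\begin{proof}[Proof of Proposition \ref{PROPball}]
By \eqref{EQsimplex}, the map
\[
G_*(a):=\sum_\alpha a_\alpha^2V(y_\alpha)-\Bigl(1,0,\frac18\Bigr)
\]
has a zero $a_*$ with $|a_*|=1$ and positive coordinates, and $DG_*(a_*)$ is invertible. So there are a closed ball $\mathcal D\subset\{|a|<2\}$ about $a_*$ and $\sigma_0>0$ such that any map within $\sigma_0$ of $G_*$ in $C^1(\mathcal D)$ has exactly one zero in $\mathcal D$. Fix $\sigma=\sigma(n)$ so that quadratic maps bounded by $\sigma|a|^2$ have $C^1(\mathcal D)$ norm at most $\sigma_0/2$. Below, $C$ and $C_m$ may depend on $n$, $p$ and $(\kappa_m)$, but not on $\eta$, which is taken small.

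\smallskip\noindent\emph{Step 1: the scale of $k$.}
On $P':=\{t\,|\,k_t\not\equiv0\}$, define the continuous functions
\[
\mu:=\int k,\qquad x_0:=\frac1\mu\int xk,\qquad\rho:=\Bigl(\frac8\mu\int|x-x_0|^2k\Bigr)^{1/2}.
\]
Then $\mu\leq C(n)\|k\|_{C^0}\leq1$, $|x_0|\leq1/4$, $0<\rho\leq1/\sqrt2$ and
\begin{equation}\label{EQkmom}
\int k(x)\,V\Bigl(\frac{x-x_0}\rho\Bigr)dx=\mu\Bigl(1,0,\frac18\Bigr).
\end{equation}
By Chebyshev's inequality, at least $7/8$ of the mass of $k$ lies in $B(x_0,\rho)$. Thus
\begin{equation}\label{EQcheb}
\mu\rho^{-n}\leq C(n)\|k\|_{C^0}.
\end{equation}
Since $k\geq0$, we have $\mu=\|k\|_{L^1}$. Interpolating between this norm and the bounds $\kappa_m$, and then using \eqref{EQcheb}, we obtain for every $\vartheta\in(0,1)$
\begin{equation}\label{EQinterp}
\|k\|_m\leq C_{m,\vartheta}\,\mu^{1-\vartheta},\qquad\rho^{-1}\leq C_\vartheta\,\mu^{-\vartheta}.
\end{equation}

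The metric $\hat g(y):=g(x_0+\rho y)$ is defined on $\bar B_2$, and $\|\hat g-I\|_m\leq\|g-I\|_m$. Apply Lemma \ref{LEMbumps} to $\hat g$ with $\tau=\mu^2$. For $|a|\leq2$, put
\[
W_a(x):=\mu^{1/2}\rho^{1-n/2}Z(a)(y),\qquad y=\frac{x-x_0}\rho.
\]
This tensor is linear in $a$ and supported in $\bar B(x_0,\rho)\subset B$. By scaling,
\begin{equation}\label{EQscale}
L_gW_a=\mu^{1/2}\rho^{-1-n/2}\bigl(L_{\hat g}Z(a)\bigr)(y),\qquad Q_g(W_a)=\mu\rho^{-n}Q_{\hat g}(Z(a))(y).
\end{equation}
Hence \eqref{EQinterp} yields
\begin{equation}\label{EQsizes}
\|W_a\|_m\leq C_m\mu^{2/5},\qquad\|k\|_m\leq C_m\mu^{4/5},\qquad\|L_gW_a\|_0\leq C\mu^2.
\end{equation}

\smallskip\noindent\emph{Step 2: the finite-dimensional equation.}
Let $u_a:=u_g(W_a,k)$ and $H_a:=W_a+\cS u_a$. Lemma \ref{LEMfix} (ii) gives $\|u_a\|_0\leq C\mu^{4/5}$, so $\|H_a\|_2\leq C\mu^{2/5}$. Differentiating \eqref{EQfix} in $a$ gives
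\[
(1+K_g)\partial_au_a=-L_g\partial_aW_a-D\cN_g(H_a)(\partial_aW_a+\cS\partial_au_a).
\]
By \eqref{EQtaylor} and \eqref{EQsizes}, it follows that $\|\partial_au_a\|_0\leq C\mu^{4/5}$. The same estimates show that
\[
R_a:=L_gW_a+(\cN_g-Q_g)(H_a)+Q_g(H_a)-Q_g(W_a)
\]
satisfies $\|R_a\|_0+\|\partial_aR_a\|_0\leq C\mu^{6/5}$. Let $T$ be given by Lemma \ref{LEMmoment}. By \eqref{EQfix},
\[
G(a):=\mu^{-1}T\Pi u_a=-\mu^{-1}T\Pi_g\bigl(k+Q_g(W_a)+R_a\bigr).
\]
We estimate the three terms separately. By Lemma \ref{LEMmoment}, \eqref{EQkmom} and the definition of $\rho$,
\[
\bigl|\mu^{-1}T\Pi_gk-(1,0,1/8)\bigr|\leq C\eta.
\]
By Lemma \ref{LEMmoment}, \eqref{EQscale} and Lemma \ref{LEMbumps} (ii)--(iii),
\[
\Bigl|\mu^{-1}T\Pi_gQ_g(W_a)+\sum_\alpha a_\alpha^2V(y_\alpha)\Bigr|\leq(\sigma+C\eta)|a|^2,
\]
and the expression inside the norm is quadratic in $a$. Finally, $|T|\leq C\mu^{-1/10}$ by \eqref{EQinterp}, so $\mu^{-1}T\Pi_gR_a$ is $O(\mu^{1/10})$ in $C^1(\mathcal D)$. Altogether,
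\[
\|G-G_*\|_{C^1(\mathcal D)}\leq\sigma_0/2+C\eta^{1/10}\leq\sigma_0.
\]
Thus $\Pi u_a=0$ for exactly one $a=a(t)\in\mathcal D$. Since $\Pi u_a$ is continuous in $(t,a)$ and $\mathcal D$ is compact, $a(t)$ is continuous on $P'$.

\smallskip\noindent\emph{Step 3: conclusion.}
Put $H:=H_{a(t)}$ on $P'$, $H:=0$ on $P\setminus P'$, and $g':=g^{1/2}e^Hg^{1/2}$. Then $\det g'=\det g$, and $\Scal^{g'}=\Scal^g-k$ by Lemma \ref{LEMfix} (i). Lemma \ref{LEMfix} (iii) and \eqref{EQsizes} give $\|H\|_m\leq C_m\mu^{2/5}$. This proves that $g'$ is smooth and satisfies the second estimate in \eqref{EQball}. It also gives continuity in $t$ at the points of $P\setminus P'$. On $P'$, the map $t\mapsto H$ is continuous in $\cY^2$ and bounded in every $\cY^m$, hence continuous in $C^\infty$.

Lastly, Lemma \ref{LEMbumps} (ii) and \eqref{EQcheb} give
\[
\|W_a\|_{C^1}\leq C(n,p)(\mu\rho^{-n})^{1/2}\leq C(n,p)\|k\|_{C^0}^{1/2},
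\]
while $\|\cS u_a\|_2\leq C\mu^{4/5}\leq\|k\|_{C^0}^{1/2}$ for small $\eta$. This proves the first estimate in \eqref{EQball}, with $C_*$ independent of $(\kappa_m)$.
\end{proof}

\section{Proof of Theorem \ref{THMmain} and of its consequences}\label{SECproof}

\subsection{The case of a chart}

\begin{proposition}\label{PROPchart}
Let $g$ be a family of metrics on an open set $U\subset\R^n$, with $\Lambda^{-1}I\leq g\leq\Lambda I$ for some $\Lambda\geq1$. Let $k$ be a family of functions on $\R^n$, supported in a compact subset of $U$, with $0\leq k\leq\bar k$ for some constant $\bar k>0$. Let $F\subset\R^n$ be the closed set where all the $k_t$ vanish to infinite order. Then there is a family of metrics $g'$ on $U$ such that
\[
\det g'=\det g,\qquad\Scal^{g'}=\Scal^g-k,\qquad\|g'-g\|_{C^1}\leq C(n,p,\Lambda)\,\bar k^{1/2}.
\]
Moreover, $g'-g$ vanishes to infinite order on $F\cap U$, and $g'_t=g_t$ whenever $k_t\equiv0$.
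\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPchart}]
For $r\in(0,1]$, apply Lemma \ref{LEMcover} with $d=\min\{r,\dist(\cdot,F)\}$ and $c=1/(16\Lambda)$. The balls $\bar B(x_j,d_j/2)$ lie in $\R^n\setminus F$, which is relatively compact in $U$. Put
\[
\lambda_j:=\frac{d_j}{4\sqrt\Lambda},\qquad\Phi_j(y):=x_j+\lambda_j\,g(x_j)^{-1/2}y.
\]
Then $\Phi_j(\bar B_2)\subset\bar B(x_j,d_j/2)$ and $\supp\chi_j\subset\Phi_j(B_{1/4})$. For a $2$-tensor $h$, write $[h]_j:=\lambda_j^{-2}\Phi_j^*h$, and put $k_j:=\lambda_j^2(\chi_jk)\circ\Phi_j$. With constants independent of $j$, $t$ and $r$, we have
\[
\|[g]_j-I\|_m\leq C_mr,\qquad\|k_j\|_m\leq C_mr^2,\qquad\|k_j\|_{C^0}\leq\lambda_j^2\bar k.
\]
Furthermore, $d_j=\dist(x_j,F)$ when $d_j<r$. Taylor's formula at a nearest point of $F$ then gives
\begin{equation}\label{EQflat}
\|k_j\|_{C^0}\leq C_\nu d_j^\nu\qquad\forall\nu\geq0.
\end{equation}

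We treat the $J$ classes one after the other, starting from $g^0=g$. We claim that, for $i\leq J$ and all small enough $r$, there is a family $g^i$ whose scalar curvature is $\Scal^g$ minus the sum of the $\chi_jk$ over the first $i$ classes, and which satisfies
\begin{equation}\label{EQind}
\|[g^i]_l-I\|_m\leq C_{i,m}\,r^{1/2}\qquad\forall l,\ \forall m,
\end{equation}
with $C_{i,m}$ independent of $r$.

Assume this for $i-1$. The pairs $([g^{i-1}]_j,k_j)$ obey bounds $\kappa_m$ independent of $j$ and $r$. So Proposition \ref{PROPball} applies to all of them once $r$ is small. For each $j$ in the $i$-th class, it gives a family $h_j$ supported in $\Phi_j(\bar B)$ such that $g^{i-1}+h_j$ has the same determinant as $g^{i-1}$, has scalar curvature $\Scal^{g^{i-1}}-\chi_jk$, and
\begin{equation}\label{EQhj}
\|[h_j]_j\|_{C^1}\leq C_*\lambda_j\bar k^{1/2},\qquad\|[h_j]_j\|_m\leq C_m\|k_j\|_{C^0}^{1/4}.
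\end{equation}
These $h_j$ have disjoint supports. We put $g^i:=g^{i-1}+\sum_jh_j$.

For fixed $r$, only finitely many $d_j$ exceed any given positive number. By \eqref{EQflat} and \eqref{EQhj}, $\|h_j\|_{C^m}\leq C_m\lambda_j^{-m}\|k_j\|_{C^0}^{1/4}$ tends to $0$ with $d_j$, uniformly in $t$. Hence the series converges in every $C^m$, uniformly in $t$. Its sum is therefore a smooth family. It vanishes to infinite order on $F$, because each term vanishes near $F$. The required identity for $\Scal^{g^i}$ holds off $F$ by local finiteness, and on $F$ because the $2$-jet of the metric is unchanged there.

If $\supp h_j$ meets $\Phi_l(\bar B_2)$, Lemma \ref{LEMcover} (ii) bounds $\lambda_j/\lambda_l$ and the linear part of $\Phi_j^{-1}\Phi_l$. Thus \eqref{EQhj} and $\|k_j\|_{C^0}\leq Cr^2$ give \eqref{EQind}, and the claim follows.

Take $g'=g^J$. The first estimate in \eqref{EQhj} gives $\|h_j\|_{C^1}\leq C(n,p,\Lambda)\bar k^{1/2}$. At most $J=J(n,c)$ supports meet at any point, which gives the $C^1$ bound. If $k_t\equiv0$, all the $h_j$ vanish at the parameter $t$.
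\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{THMmain}]
We prove the statement for families, and we may assume that $\epsilon\leq1/2$. Choose a locally finite cover $(U_i)_{i\geq1}$ by open sets which are relatively compact in charts, and a partition of unity $\psi_i\in C_c^\infty(U_i)$.

The constant in Proposition \ref{PROPchart} involves no derivative of the metric. So there are constants $C_i$, depending only on $g_0$, $p$ and the charts, with the following property. If we apply that proposition in $U_i$ to any family $g$ with $|g-g_0|\leq1/2$, then
\begin{equation}\label{EQCi}
|g'-g|+|\nabla(g'-g)|\leq C_i\bar k^{1/2}.
\end{equation}
By local finiteness, there is a smooth function $\delta$ on $M$ with $0<\delta<\epsilon/2$ and
\begin{equation}\label{EQchoice}
C_i\Bigl(4\sup_{U_i}\delta\Bigr)^{1/2}\leq2^{-i-1}\inf_{U_i}\epsilon\qquad\forall i.
\end{equation}

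Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,+\infty)$. Put $s:=\chi(k/\delta)\sqrt{k-\delta}$, extended by zero where $k\leq2\delta$. This is a smooth family with $s\leq\sqrt k$, and $\delta\leq k-s^2\leq3\delta$ wherever $k\geq\delta$. Let $g^0$ be given by Proposition \ref{PROPalmost} applied to $g_0$, $s$ and $\delta$, and put
\[
k':=\Scal^{g^0}-\Scal^{g_0}+k.
\]
On the open set $\{k<2\delta\}$ we have $g^0=g_0$ and $k'=k$. Where $k\geq\delta$, we have $0<k'<4\delta$. Thus $0\leq k'\leq4\delta$ everywhere.

For $i\geq1$, let $g^i$ be obtained from $g^{i-1}$ by Proposition \ref{PROPchart}, applied in $U_i$ to $\psi_ik'$ with $\bar k=4\sup_{U_i}\delta$. By \eqref{EQCi} and \eqref{EQchoice},
\[
|g^i-g^{i-1}|+|\nabla(g^i-g^{i-1})|\leq2^{-i-1}\epsilon.
\]
In particular $|g^i-g_0|<\epsilon\leq1/2$, so the induction can continue. The sequence is locally eventually constant, and its limit $g$ is a family of smooth metrics with
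\[
\Scal^g=\Scal^{g^0}-k'=\Scal^{g_0}-k.
\]
Assertion (ii) follows by summing the estimates, and (iv) holds at each step.

If all the $k_t$ vanish to infinite order at $x$, then, for each $t$, we have $g^0=g_0$ and $k'=k$ near $x$. So all the $\psi_ik'_t$ vanish to infinite order at $x$, and (iii) follows from Proposition \ref{PROPchart}. If $k_t\equiv0$, no step changes $g_{0,t}$.
\end{proof}

\subsection{The $h$-principle and optimality}

\begin{proof}[Proof of Corollary \ref{CORh}]
In (a), one inclusion is Gromov's theorem. For the other, apply Theorem \ref{THMmain} with $k=\Scal^{g_0}-f$. The H\"older convergence follows from (ii) by interpolation.

For (b), let $t\mapsto g_{0,t}$ be a continuous map from $(D^m,\partial D^m)$ to $(\cM_{\geq f},\cM_f)$, where $D^m$ is the closed unit disc and $m\geq0$. Apply Theorem \ref{THMmain} on $P=D^m\times[0,1]$ with $k_{t,\lambda}=\lambda(\Scal^{g_{0,t}}-f)$. We obtain a homotopy in $\cM_{\geq f}$ which starts at the given map, is constant on $\partial D^m$ and ends in $\cM_f$. This proves (b). These constructions preserve the volume measure, and they preserve completeness if $\epsilon\leq1/2$.

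For (c), take a map from $D^m$ to the metrics of positive scalar curvature which sends $\partial D^m$ into $\cM_{\geq f}$. Multiply it by a constant decreasing from $1$ to a small positive value. This is a homotopy of maps of pairs which ends in $\cM_{\geq f}$. We conclude with (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROPsharp}]
For (a), put $h=g_\nu-g_0$. Then $h\to0$ locally uniformly and $\nabla h\to0$ weakly in $L^2_{loc}$. Multiply formula \eqref{EQdiv}, with $(g,\bar g)=(g_0,g_\nu)$, by $\phi$ and integrate against the volume measure of $g_\nu$. The divergence term tends to $0$, and \eqref{EQquad} gives
\[
-\int\phi k=\int\phi\Bigl(-\tfrac14|\nabla h|^2+\tfrac12\nabla_lh_{ij}\nabla_jh_{il}-\tfrac12\langle\dv h,\nabla\tr h\rangle+\tfrac14|\nabla\tr h|^2\Bigr)+o(1).
\]
Two integrations by parts show that $\int\phi\nabla_lh_{ij}\nabla_jh_{il}=\int\phi|\dv h|^2+o(1)$. Since $\frac12|X|^2-\frac12\langle X,Y\rangle+\frac14|Y|^2\geq0$ for all vectors $X,Y$, assertion (a) follows.

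For (b), we add a step to the proof of Proposition \ref{PROPalmost}. After Step 1, apply Lemma \ref{LEMtwo} (i) on each cell $\Omega_i$, with $\varphi=x_1$ and a $1$-periodic function $\beta_i$ such that $\int_0^1\beta_i^2=1$. As $q<2$, we can take $\int_0^1\beta_i^q$ as small as we wish. For large $N_i$, the metric changes arbitrarily little in $C^1$, and $\tilde s$ is replaced by $\tilde s\beta_i(N_ix_1)$, whose $L^q(\Omega_i)$ norm is arbitrarily small. So we may assume that $\|\tilde s\|_{L^q(M)}<\epsilon_0/6$. With $\delta'$ small, \eqref{EQcell} now gives $|\nabla g'|<3\tilde s+\delta$, and the other conclusions of Proposition \ref{PROPalmost} are unchanged. The proof of Theorem \ref{THMmain} then yields $|\nabla g|<3\tilde s+\epsilon$. It suffices to have decreased $\epsilon$ beforehand so that $\|\epsilon\|_{L^q(M)}<\epsilon_0/2$.
\end{proof}

\appendix

\section{Curvature formulas and proof of Lemma \ref{LEMexp}}\label{APPcurv}

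Let $g$ and $\bar g=g+h$ be metrics, with Levi-Civita connections $\nabla$ and $\bar\nabla$. The tensor $S=\bar\nabla-\nabla$ is given by $S^l_{ij}=\frac12\bar g^{lm}(\nabla_ih_{jm}+\nabla_jh_{im}-\nabla_mh_{ij})$. The usual comparison of curvatures, written with $\bar\nabla$, reads
\[
\Ric^{\bar g}_{ij}=\Ric^g_{ij}+\bar\nabla_lS^l_{ij}-\bar\nabla_iS^l_{lj}+S^m_{il}S^l_{jm}-S^m_{ml}S^l_{ij}.
\]
With $X^l:=\bar g^{ij}S^l_{ij}-\bar g^{lj}S^m_{mj}$, its trace is
\begin{equation}\label{EQdiv}
\Scal^{\bar g}=\bar g^{ij}\Ric^g_{ij}+\dv_{\bar g}X+\bar g^{ij}\bigl(S^m_{il}S^l_{jm}-S^m_{ml}S^l_{ij}\bigr).
\end{equation}
For $h$ in a compact set of tensors with $g+h>0$, the last term equals
\begin{equation}\label{EQquad}
-\tfrac14|\nabla h|^2+\tfrac12\nabla_lh_{ij}\nabla_jh_{il}-\tfrac12\langle\dv h,\nabla\tr h\rangle+\tfrac14|\nabla\tr h|^2+O(|h||\nabla h|^2).
\end{equation}
To see this, split $2S^m_{il}$, to leading order, into $\nabla_ih_{lm}$ and $\nabla_lh_{im}-\nabla_mh_{il}$. These are respectively symmetric and antisymmetric in $(l,m)$, and they give the first two terms. The other two come from the leading parts $\frac12\nabla\tr h$ and $\dv h-\frac12\nabla\tr h$ of the traces of $S$.

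Now let $\bar g=ge^A$. The volume measures agree, so $\dv_{\bar g}=\dv_g$ and $S^m_{mj}=0$. Contracting $\bar\nabla\bar g^{-1}=0$ gives $X^l=-\nabla_i\bar g^{il}$. Lemma \ref{LEMexp} follows from \eqref{EQdiv} and \eqref{EQquad} by expanding $\bar g^{-1}=e^{-A}$ to second order and using $\tr A=0$.

\section{Proof of Lemma \ref{LEMcover}}\label{APPcover}

Choose a maximal set of points $x_j\in\{d>0\}$ for which the balls $B(x_j,cd_j/8)$ are disjoint. If $d(x)>0$, the ball $B(x,cd(x)/8)$ meets one of them, and the Lipschitz bound gives $|x-x_j|<cd_j/2$. Assertion (ii) follows from $|d_j-d_l|\leq(d_j+d_l)/2$. Comparing volumes, we see that the balls $\bar B(x_j,d_j/2)$ are locally finite in $\{d>0\}$, and that each meets fewer than $J(m,c)$ of the others. A greedy coloring gives (iii). For (i), fix $\psi\in C_c^\infty(B_1)$ with $\psi\geq0$ and $\psi=1$ on $B_{1/2}$, and divide the functions $\psi((x-x_j)/(cd_j))$ by their sum.

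\section{Proof of Lemma \ref{LEMbog}}\label{APPbog}

We use the Bogovski\u\i\ operator $\mathcal B$ associated with a function in $C_c^\infty(B)$ of integral $1$. By \cite[Section 3, in particular Theorem 3.2]{CM}, it is a vector-valued pseudodifferential operator of class $S^{-1}_{1,0}$, it preserves the property of being supported in $\bar B$, and $\dv\mathcal Bv=v$ when $v$ has compact support and $\int v=0$. We multiply $\mathcal B$ on both sides by the cutoff $\zeta\in C_c^\infty(B_2)$, equal to $1$ on $\bar B$. This does not change its action on $\cX^0$.

Choose $\omega\in C_c^\infty(B,\R^{n+2})$ with $\int\omega_\alpha V_\beta=\delta_{\alpha\beta}$. Put
\[
v:=\zeta u-\omega\cdot\Pi(\zeta u),\qquad X:=\mathcal Bv,\qquad\Sigma_{ij}:=(\mathcal BX_i)_j,\qquad Y:=\mathcal B(\tr\Sigma),
\]
and
\[
\cS u:=\Sym\Sigma+\frac1{n-1}\bigl(\Sym(\partial Y)-(\tr\Sigma)\,I\bigr),
\]
where $\Sym$ is the symmetric part. This operator has order $-2$ and the required support properties.

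Let $u\in\cX^0$. Then $\Pi v=0$, so $\dv X=v$ and $\int X_i=-\int x_iv=0$. Hence $\partial_j\Sigma_{ij}=X_i$ and $\partial_i\partial_j\Sigma_{ij}=v$. It follows that $2\int\tr\Sigma=\int|x|^2v=0$, so $\dv Y=\tr\Sigma$. Consequently $\cS u$ is trace-free. Both $\Sym(\partial Y)$ and $(\tr\Sigma)I$ have double divergence $\Delta\tr\Sigma$, and therefore $L_I\cS u=v=u-\omega\cdot\Pi u$.

\end{document}
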